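\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathbf{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{On the kernel of the X-ray transform for Anosov thermostats: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jane and Paternain proved that, for an Anosov thermostat on a closed surface, the potential pairs have finite codimension in the kernel of the X-ray transform. We give a short proof, valid for tensors of every degree. It applies Stokes' theorem to the high Fourier modes of a solution of the cohomological equation, and needs no solenoidal decomposition, elliptic theory or Jacobi equation. The same inequality yields their second theorem, on s-injectivity for pure Gaussian thermostats in negative curvature.
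\end{abstract}

\section{Introduction}

Let $M$ be a closed, connected, oriented Riemannian surface with Gaussian curvature $K$ and unit sphere bundle $\pi:SM\to M$. Let $\phi_t$ be a flow on $SM$ with generator $F$. The \emph{X-ray transform} $I$ assigns to a smooth function on $SM$ its integrals over the closed orbits of $\phi$. It annihilates every \emph{coboundary} $Fu$, and the problem is to decide which coboundaries are polynomial in the velocity.

Our flows are \emph{thermostats}. Writing $J$ for rotation by $\pi/2$, their equation of motion is
\[
\frac{D\dot\gamma}{dt}=\lambda(\gamma,\dot\gamma)\,J\dot\gamma,
\qquad \lambda(x,v)=f(x)+\langle \e(x),Jv\rangle,
\]
for a smooth function $f$ and a smooth vector field $\e$ on $M$. The thermostat is \emph{pure} if $f=0$, and is a magnetic flow if $\e=0$.

A function on $SM$ has \emph{degree at most $m$} if it is the restriction of a sum of smooth real symmetric tensors of order at most $m$. For $m\geq1$ put
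\[
Z_m=\{p:\ \deg p\leq m,\ I(p)=0\},\qquad P_m=\{Fu:\ \deg u\leq m-1\}.
\]
Then $P_m\subset Z_m$, and $I$ is \emph{s-injective} in degree $m$ if the two spaces agree. A function of degree at most two is uniquely of the form $q+\sigma$, with $q$ a symmetric 2-tensor and $\sigma$ a 1-form. Thus $Z_2$ is the kernel of $I$ on pairs $[q,\sigma]$, and $P_2$ is the space of \emph{potential pairs} of D.~Jane and G.~Paternain \cite{JP}.

For geodesic flows on surfaces, s-injectivity goes back to V.~Guillemin and D.~Kazhdan \cite{GK} when $K<0$. Under the Anosov hypothesis alone, N.~Dairbekov and V.~Sharafutdinov \cite{DS} showed that the obstruction is finite dimensional. It was later shown to vanish by Paternain, M.~Salo and G.~Uhlmann \cite{PSU14} in degree two and by C.~Guillarmou \cite{Gu} in all degrees. For Anosov thermostats, Dairbekov and Paternain \cite{DP} settled degree one. The main theorem of \cite{JP} is the case $m=2$ of the following.

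\begin{thmA}
If the thermostat is Anosov, then $Z_m/P_m$ is finite dimensional for every $m\geq1$.
\end{thmA}

Their second theorem is the case $m=2$, $K<0$ of the next statement; they assume throughout that $\dv\e=0$. The extension to higher degrees and non-positive curvature is due to Y.~Assylbekov and H.~Zhou \cite{AZ}.

\begin{thmB}
Suppose that a pure thermostat has $K-\dv\e<0$, or that it is Anosov and has $K-\dv\e\leq0$. Then $Z_m=P_m$ for every $m\geq1$.
\end{thmB}

The proof of Theorem A in \cite{JP} starts from a pointwise Pestov identity and the Jacobi and Riccati equations of the thermostat. The integrated identity has a cross term of top order. To control it, the authors solve an elliptic system which splits $[q,\sigma]$ into potential and solenoidal parts, and then estimate the cross term by a twisted divergence of the pair. Theorem B takes a further identity, for a second vertical derivative of the solution. There is now also a microlocal route to finite dimensionality, through the meromorphic continuation of the resolvent of $F$ \cite{Gu}. S.~Mu\~noz-Thon and S.~Richardson \cite{MR} have developed it for thermostats in degree zero and for magnetic flows in all degrees.

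We do not normalise $p$ at all. Given $Fu=p$, we discard the vertical Fourier modes of $u$ below $m$. For the function that remains, \emph{the top order part of the cross term has the favourable sign}, whatever the curvature (Proposition \ref{key}). What is left of the cross term is of lower order, which gives Theorem A. For pure thermostats it can be made to vanish, which gives Theorem B. The preparations are shortened as well: the integral identity and the Riccati equation are both read off from the 3-form $\omega\wedge d\omega$ of a suitable 1-form $\omega$.

Several ingredients are borrowed. Fourier analysis in the fibres comes from \cite{GK}. Truncating the Fourier series is a device of \cite{PSU13,PSU14}, applied to pure thermostats in \cite{AZ}. The estimates of \cite{PSU14,AZ} for truncated functions are the closest to ours, but in degree $m\geq2$ they require a hypothesis beyond the Anosov property. Our gain is therefore mainly in Theorem A, and our proof of Theorem B is a variant of the one in \cite{AZ}. Other debts are recorded where they occur. From dynamics we quote three general theorems on Anosov flows, stated in Section \ref{anosov}, and for Theorem B a criterion of M.~Wojtkowski. All four are also quoted in \cite{JP}. We use no result proved there.

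The question raised in \cite{JP}, whether $Z_2=P_2$ for every Anosov thermostat, is not answered here.

\section{An integral identity from Stokes' theorem}\label{identity}

Let $X$ generate the geodesic flow, let $V$ generate the rotation of the fibres, and put $H=[V,X]$. Then $[V,H]=-X$ and $F=X+\lambda V$. The coframe $\{\alpha,\beta,\psi\}$ dual to $\{X,H,V\}$ satisfies the structure equations
\[
d\alpha=\psi\wedge\beta,\qquad d\beta=-\psi\wedge\alpha,\qquad d\psi=-K\,\alpha\wedge\beta .
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the Hermitian $L^2$ product and norm of the Liouville form $\mu=\alpha\wedge\beta\wedge\psi$. Since $V$ preserves $\mu$, it is skew-adjoint.

Let $\tau=a\alpha+b\beta$, where $a,b$ are real $C^1$ functions. Up to a multiple of $\alpha\wedge\beta$, the form $d\tau$ equals $\psi\wedge\big((Va-b)\alpha+(Vb+a)\beta\big)$. Hence
\begin{equation}\label{tau}
\tau\wedge d\tau=(b\,Va-a\,Vb-a^2-b^2)\,\mu .
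\end{equation}

For a real $C^1$ function $c$ on $SM$ put
\[
H_c=H+cV,\qquad \omega_c=\psi-\lambda\alpha-c\beta ,
\]
so that $\{\alpha,\beta,\omega_c\}$ is dual to $\{F,H_c,V\}$. Define the \emph{curvature} $\kappa_c$, a continuous function on $SM$, by
\[
\omega_c\wedge d\omega_c=-\kappa_c\,\mu .
\]
If $r$ is another real $C^1$ function, then $\omega_{c\pm r}=\omega_c\mp r\beta$, and $r\beta\wedge d(r\beta)=-r^2\mu$ by (\ref{tau}). The mixed terms cancel on adding, so
\begin{equation}\label{mid}
\kappa_{c+r}+\kappa_{c-r}=2\kappa_c+2r^2 .
\end{equation}

\begin{lemma}[Pestov identity]\label{pestov}
Every smooth $w:SM\to\CC$ satisfies
\[
\|Fw\|^2+\|H_cw\|^2-\int_{SM}\kappa_c|Vw|^2\,\mu=2\re\,(H_cw,VFw).
\]
\end{lemma}

\begin{proof}
Both sides split over real and imaginary parts, so let $w$ be real. Write $dw=\tau+\eta$, where
\[
\tau=(Fw)\,\alpha+(H_cw)\,\beta,\qquad \eta=(Vw)\,\omega_c .
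\]
Since $d\eta=-d\tau$, we have
\[
\tau\wedge d\tau-\eta\wedge d\eta=dw\wedge d\tau=-d(dw\wedge\tau).
\]
By Stokes' theorem, $\tau\wedge d\tau$ has the same integral as $\eta\wedge d\eta=-\kappa_c(Vw)^2\mu$. By (\ref{tau}), that integral is $2(H_cw,VFw)-\|Fw\|^2-\|H_cw\|^2$.
\end{proof}

\begin{remark}
This is the integral identity of \cite[Section 2]{JP}, which extends those of \cite{SU,DP}, and $\kappa_c=0$ is the Riccati equation used there. We shall not need the general formula for $\kappa_c$. The idea of obtaining such identities from Stokes' theorem goes back to R.~Mukhometov \cite{Mu} and to I.~Bernstein and M.~Gerver \cite{BG}.
\end{remark}

\section{Anosov splittings and negative curvature}\label{anosov}

Assume in this section that $\phi$ is Anosov. Thus there is a continuous invariant splitting $T(SM)=\RR F\oplus E^s\oplus E^u$, with $E^s$ exponentially contracted in forward time and $E^u$ in backward time. The planes $\RR F\oplus E^s$ and $\RR F\oplus E^u$ form the \emph{weak bundles}. We quote the following.

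\begin{enumerate}
\item[(a)] An Anosov flow on a circle bundle over a closed surface is topologically orbit equivalent to a finite cover of the geodesic flow of a closed hyperbolic surface (E.~Ghys \cite[Theorem A]{Gh}).
\item[(b)] The weak bundles of a smooth Anosov flow on a closed 3-manifold are $C^1$ (see \cite[Corollary 1.8]{Ha}).
\item[(c)] For a smooth transitive Anosov flow, a smooth function with zero integral over every closed orbit equals $Fu$ for some smooth $u$ (the smooth Liv\v sic theorem \cite{LMM}).
\end{enumerate}

By (a), $\phi$ is transitive and its closed orbits are dense. Moreover, each closed orbit run backwards is freely homotopic to a closed orbit, possibly iterated. For a geodesic flow the homotopy turns the velocity through the angle $\pi$, and it lifts to finite covers.

The next lemma is \cite[Lemma 4.1]{DP}. We include a proof, based on the same idea of counting crossings.

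\begin{lemma}\label{transverse}
The vector field $V$ is nowhere tangent to either weak bundle.
\end{lemma}

\begin{proof}
Fix a weak bundle $E$. For $z\in SM$ choose a covector $\xi$ with kernel $E_z$. As $\xi(F)=0$, the numbers $\xi(V)$ and $\xi(H)$ are not both zero. So $\rho(z)=\xi(V)/\xi(H)$ defines a continuous map from $SM$ to the circle $\RR\cup\{\infty\}$, and we must show that $\rho$ has no zeros.

Along the orbit of $z$ we may use the covectors $\xi_t=\xi\circ d\phi_{-t}$, for which
\[
\frac{d}{dt}\,\xi_t(V)=\xi_t([F,V])=-\xi_t(H)-(V\lambda)\,\xi_t(V).
\]
Thus $F\rho=-1$ at every zero of $\rho$. The degree of $\rho$ on a closed orbit is therefore minus the number of zeros on it, and is never positive. Since the reversed orbit is freely homotopic to a closed orbit, this degree is never negative either. Hence no closed orbit contains a zero.

If $\rho(z)=0$, then $\rho$ is finite and changes sign on a short orbit segment through $z$. The same holds on all nearby segments. Some of these lie on closed orbits, a contradiction.
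\end{proof}

\begin{proposition}\label{negative}
There is a $C^1$ function $c$ with $\kappa_c<0$ everywhere.
\end{proposition}

\begin{proof}
By Lemma \ref{transverse} and (b), the weak bundles are the kernels of $\omega_{c^s}$ and $\omega_{c^u}$ for $C^1$ functions $c^s$ and $c^u$. These functions differ at every point, because the bundles do. Let $\omega$ be either form. Its kernel is invariant, so $\iota_Fd\omega=\mathcal L_F\omega$ is a multiple of $\omega$. Then $\iota_F(\omega\wedge d\omega)=0$, that is, $\kappa_{c^s}=\kappa_{c^u}=0$. Taking $c=(c^u+c^s)/2$ and $r=(c^u-c^s)/2$ in (\ref{mid}) gives $\kappa_c=-r^2<0$.
\end{proof}

\begin{remark}
The plane field $\ker\omega_c$ is one of the contact structures that Y.~Mitsumatsu \cite{Mi} associates with an Anosov flow. The average of $c^s$ and $c^u$ is used for Theorem B in \cite{JP}, following \cite{SU}. That an Anosov thermostat has negative curvature in a suitable gauge was observed by J.~Echevarr\'ia Cuesta and J.~Marshall Reber \cite{EM}.
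\end{remark}

\section{The energy estimate}\label{energy}

Let $\Omega_k$ be the space of smooth $u:SM\to\CC$ with $Vu=iku$. Fourier series in the fibres give an orthogonal expansion $u=\sum_k u_k$ of each smooth function into \emph{modes} $u_k\in\Omega_k$, converging absolutely with all derivatives. A real function has degree at most $m$ exactly when $u_k=0$ for $|k|>m$.

Since $[V,H\pm iX]=\pm i(H\pm iX)$, we have
\begin{equation}\label{raise}
(H\pm iX)\,\Omega_k\subset\Omega_{k\pm1}.
\end{equation}
As $\lambda$ has degree at most one, it follows that $F=X+\lambda V$ maps $\Omega_k$ into $\Omega_{k-1}\oplus\Omega_k\oplus\Omega_{k+1}$. Fix $m\geq1$ and put
\[
W_m=\{w\in C^\infty(SM,\CC):\ w_k=0\text{ for }k<m,\ \ (Fw)_k=0\text{ for }k>m\}.
\]
For $w\in W_m$, the function $Fw$ has only the modes $m-1$ and $m$.

\begin{lemma}\label{embed}
If $\phi$ is Anosov, there is a real linear injection $Z_m/P_m\to W_m$.
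\end{lemma}

\begin{proof}
Let $p\in Z_m$. By (c), $p=Fu$ with $u$ smooth and real, and by transitivity $u$ is unique up to a constant. So $w=\sum_{k\geq m}u_k$ depends only on $p$, and does so linearly. It lies in $W_m$, because $Fw=p-F(u-w)$ has no modes above $m$. Since $u_{-k}=\overline{u_k}$, we have $w=0$ if and only if $\deg u\leq m-1$, that is, $p\in P_m$.
\end{proof}

\begin{proposition}\label{key}
For every real $C^1$ function $c$ and every $w\in W_m$,
\begin{equation}\label{main}
\|Fw\|^2+\|H_cw\|^2-\int_{SM}\kappa_c|Vw|^2\,\mu\ \leq\ 2\re\,\big((c+i\lambda)Vw,\,VFw\big).
\end{equation}
\end{proposition}

\begin{proof}
In the right hand side of Lemma \ref{pestov}, substitute
\[
H_cw=(H+iX)w-iFw+(c+i\lambda)Vw .
\]
By (\ref{raise}) the first term has only modes above $m$, so it is orthogonal to $VFw$. The second contributes twice
\[
(-iFw,VFw)=-(m-1)\|(Fw)_{m-1}\|^2-m\|(Fw)_m\|^2\leq0 .
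\]
The third gives the right hand side of (\ref{main}).
\end{proof}

\begin{thmA}
If the thermostat is Anosov, then $Z_m/P_m$ is finite dimensional for every $m\geq1$.
\end{thmA}

\begin{proof}
Take $c$ from Proposition \ref{negative} and let $w\in W_m$. The positive constants $\varepsilon,C,C'$ below do not depend on $w$. Since $\kappa_c<0$ and $\{F,H_c,V\}$ is a frame on a compact manifold, the left hand side of (\ref{main}) is at least $\varepsilon\|dw\|^2$.

On the right we integrate by parts once. As $Fw$ has only the modes $m-1$ and $m$, we have $\|V^jFw\|\leq m^j\|Fw\|$. So the right hand side of (\ref{main}) equals
\[
-2\re\,\big(w,\ V(c-i\lambda)\cdot VFw+(c-i\lambda)V^2Fw\big)\leq C\|w\|\,\|Fw\|\leq C'\|w\|\,\|dw\| .
\]
Therefore $\|dw\|\leq (C'/\varepsilon)\|w\|$ on $W_m$. The $L^2$ unit ball of $W_m$ is thus bounded in the Sobolev space $H^1(SM)$, and so precompact in $L^2$ by Rellich's theorem. Hence $W_m$ is finite dimensional, and Lemma \ref{embed} completes the proof.
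\end{proof}

\section{Pure thermostats in non-positive curvature}

When $f=0$ we take $c=V\lambda$, the choice suggested in the last remark of \cite[Section 5]{JP}.

\begin{lemma}\label{pure}
If $f=0$ and $c=V\lambda$, then $c+i\lambda\in\Omega_1$ and $\kappa_c=K-\dv\e$.
\end{lemma}

\begin{proof}
The function $\lambda$ is the restriction of the 1-form $\nu_x(v)=\langle\e(x),Jv\rangle$. Hence $V^2\lambda=-\lambda$, which gives the first claim. Since $d\pi(X)=v$, $d\pi(H)=Jv$ and $c=\nu(Jv)$, we have $\omega_c=\psi-\pi^*\nu$. Also
\[
d\nu(v,Jv)=-\langle\nabla_v\e,v\rangle-\langle\nabla_{Jv}\e,Jv\rangle=-\dv\e .
\]
Thus $d\omega_c=-(K-\dv\e)\,\alpha\wedge\beta$, and wedging with $\omega_c$ gives the second claim.
\end{proof}

\begin{thmB}
Suppose that a pure thermostat has $K-\dv\e<0$, or that it is Anosov and has $K-\dv\e\leq0$. Then $Z_m=P_m$ for every $m\geq1$.
\end{thmB}

\begin{proof}
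A pure thermostat with $K-\dv\e<0$ is Anosov \cite[Theorem 5.2]{Wo}, so $\phi$ is Anosov in both cases. Let $w\in W_m$ and $c=V\lambda$. By Lemma \ref{pure}, $(c+i\lambda)Vw$ has only modes above $m$, so the right hand side of (\ref{main}) is zero. Since $\kappa_c\leq0$, this forces $Fw=0$. By transitivity $w$ is constant, and so $w=w_0=0$. Hence $W_m=0$, and $Z_m=P_m$ by Lemma \ref{embed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} Y.~M. Assylbekov and H.~Zhou. Invariant distributions and tensor tomography for Gaussian thermostats. \emph{Comm. Anal. Geom.} 25 (2017). arXiv:1410.7006.

\bibitem{BG} I.~N. Bernstein and M.~L. Gerver. A problem of integral geometry for a family of geodesics and an inverse kinematic seismics problem. \emph{Dokl. Akad. Nauk SSSR} 243 (1978), 302--305.

\bibitem{DP} N.~S. Dairbekov and G.~P. Paternain. Entropy production in Gaussian thermostats. \emph{Comm. Math. Phys.} 269 (2007), 533--543.

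\bibitem{DS} N.~S. Dairbekov and V.~A. Sharafutdinov. Some problems of integral geometry on Anosov manifolds. \emph{Ergodic Theory Dynam. Systems} 23 (2003), 59--74.

\bibitem{EM} J.~Echevarr\'ia Cuesta and J.~Marshall Reber. Thermostats without conjugate points. arXiv:2501.01923.

\bibitem{Gh} E.~Ghys. Flots d'Anosov sur les 3-vari\'et\'es fibr\'ees en cercles. \emph{Ergodic Theory Dynam. Systems} 4 (1984), 67--80.

\bibitem{Gu} C.~Guillarmou. Invariant distributions and X-ray transform for Anosov flows. \emph{J. Differential Geom.} 105 (2017), 177--208.

\bibitem{GK} V.~Guillemin and D.~Kazhdan. Some inverse spectral results for negatively curved 2-manifolds. \emph{Topology} 19 (1980), 301--312.

\bibitem{Ha} B.~Hasselblatt. Regularity of the Anosov splitting and of horospheric foliations. \emph{Ergodic Theory Dynam. Systems} 14 (1994), 645--666.

\bibitem{JP} D.~Jane and G.~P. Paternain. On the injectivity of the X-ray transform for Anosov thermostats. \emph{Discrete Contin. Dyn. Syst.} 24 (2009), 471--487. arXiv:0708.1017.

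\bibitem{LMM} R.~de la Llave, J.~M. Marco and R.~Moriy\'on. Canonical perturbation theory of Anosov systems and regularity results for the Liv\v sic cohomology equation. \emph{Ann. of Math.} 123 (1986), 537--611.

\bibitem{Mi} Y.~Mitsumatsu. Anosov flows and non-Stein symplectic manifolds. \emph{Ann. Inst. Fourier} 45 (1995), 1407--1421.

\bibitem{Mu} R.~G. Mukhometov. The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry. \emph{Dokl. Akad. Nauk SSSR} 232 (1977), 32--35.

\bibitem{MR} S.~Mu\~noz-Thon and S.~Richardson. Guillarmou's normal operator for magnetic and thermostat flows. arXiv:2512.23106.

\bibitem{PSU13} G.~P. Paternain, M.~Salo and G.~Uhlmann. Tensor tomography on surfaces. \emph{Invent. Math.} 193 (2013), 229--247.

\bibitem{PSU14} G.~P. Paternain, M.~Salo and G.~Uhlmann. Spectral rigidity and invariant distributions on Anosov surfaces. \emph{J. Differential Geom.} 98 (2014), 147--181.

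\bibitem{SU} V.~A. Sharafutdinov and G.~Uhlmann. On deformation boundary rigidity and spectral rigidity of Riemannian surfaces with no focal points. \emph{J. Differential Geom.} 56 (2000), 93--110.

\bibitem{Wo} M.~P. Wojtkowski. W-flows on Weyl manifolds and Gaussian thermostats. \emph{J. Math. Pures Appl.} 79 (2000), 953--974.

\end{thebibliography}

\end{document}
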